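\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=25mm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\bc}{\mathbb C}
\newcommand{\br}{\mathbb R}
\newcommand{\bz}{\mathbb Z}
\newcommand{\M}{\mathcal M}
\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\Area}{\mathrm{Area}}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Matrix model amplitudes from the Polyakov measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that in every genus the Polyakov measure for the resonant scattering of $N$ tachyons into one in the $c=1$ string is, pointwise on the moduli space of curves, an explicit product of Gamma functions times a Chern--Weil form. The corresponding characteristic number gives the amplitude predicted by the matrix model. The two sides of the duality therefore agree at resonance in all genera, once the divergence of the Polyakov integral is removed by Chern--Weil transgression. With a null Liouville wall we identify the Polyakov measure with Veech's measure, and no subtraction is needed.
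\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Matrix models are expected to compute integrals over the moduli space of curves in two senses. In the first the integrands are cohomology classes, and this is well understood. Chekhov and Norbury \cite{CN} decomposed the partition function of a spectral curve with soft and hard edges into Kontsevich--Witten and Br\'ezin--Gross--Witten tau functions, and both of these store intersection numbers \cite{Kon,Nor,CGG}. In the second sense, which brought matrix models into two-dimensional gravity, the integrand is Polyakov's measure, and much less is known.

The basic example is the $c=1$ string. Its matrix model predicts \cite{MPR} that the genus $g$ amplitude for $N$ tachyons of momenta $a_1,\dots,a_N>0$ to scatter into one of momentum $W=\sum a_i$ is
\begin{equation}\label{eq:MPR}
\begin{gathered}
A_g(a)=(-1)^g\,\frac{\Gamma(-W)}{\Gamma(W)}\prod_{i=1}^N\frac{a_i\Gamma(-a_i)}{\Gamma(a_i)}\cdot P_g(a)\,\partial_\mu^{2g-1+N}\mu^W,\\
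P_g(a)=[z^{2g}]\,\frac{\prod_iS(a_iz)}{S(z)^{W+1}},\qquad S(z)=\frac{\sinh(z/2)}{z/2},
\end{gathered}
\end{equation}
where $\mu$ is the cosmological constant. For integer momenta the $P_g$ store counts of dessins d'enfants, one of the hard edge examples of \cite{CN}; see Section~\ref{sec:mm}.

The worldsheet theory consists of a free boson $X$ and a Liouville field $\varphi$, and a tachyon is an operator $e^{\pm iaX+(2-a)\varphi}$. Fix $g\geq0$ and $N\geq2$ such that
$$r=2g-2+N\geq1.$$
Both $A_g$ and the worldsheet integrand have a pole at the \emph{resonance} $W=r+1$. With $\gamma(x)=\Gamma(x)/\Gamma(1-x)$, the residue of $A_g$ is
\begin{equation}\label{eq:res}
\Res_{W=r+1}A_g(a)=\frac{(-1)^g}{r!}\prod_{i=1}^N\gamma(1-a_i)\cdot P_g(a).
\end{equation}
The residue of the integrand is a correlator of free fields \cite{DFK}. It is a volume form $\Omega$ on $\M=\M_{g,N+1}$, written out in Definition~\ref{def:pol}. The duality predicts that the integral of $\Omega$ is \eqref{eq:res}, up to the normalisation of the string coupling.

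In genus zero this was shown by Di Francesco and Kutasov \cite{DFK}. In higher genus the evidence for the duality includes Ward identities \cite{Ham} and numerical integration in genus one \cite{BRY} and, for the free energy, in genus two \cite{CWYZ}. Collier, Eberhardt and Rodriguez \cite{CER} obtained intersection number formulae for the amplitudes by degenerating a formula proposed for the complex Liouville string. We know of no calculation in arbitrary genus that starts from the worldsheet measure itself.

Our calculation uses flat geometry. Until Section~\ref{sec:wall} assume that the $a_i$ are positive, are not integers, and have sum $r+1$. Each $(C,p_0,\dots,p_N)\in\M$ carries a multivalued holomorphic differential $\eta$ with monodromy in $U(1)$, divisor $\sum_{i\geq1}(a_i-1)p_i-p_0$, and residue of modulus one at $p_0$. It is unique up to a phase. The flat metric $|\eta|^2$ has cone angle $2\pi a_i$ at $p_i$ and a cylindrical end at $p_0$. It determines two closed forms on $\M$.
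\begin{itemize}
\item For a local coordinate $z$ centred at $p_0$ put
$$u=\lim_{\epsilon\to0}\Big(\tfrac i2\int_{C\setminus\{|z|\leq\epsilon\}}\eta\wedge\bar\eta+2\pi\log\epsilon\Big).$$
Replacing $z$ by $cz+O(z^2)$ adds $2\pi\log|c|$ to $u$. So $\|dz\|^2=e^{u/\pi}$ is a metric on the cotangent line $L_0$ at $p_0$, the \emph{area metric}. Its Chern form is $\Psi=-\frac{i}{2\pi^2}\partial\bar\partial u$.
\item Let $e^{2\pi ib_1},\dots,e^{2\pi ib_{2g}}$ be the monodromy of $\eta$ along loops representing a symplectic basis. The \emph{Betti form} $\theta=\sum_{j=1}^gdb_j\wedge db_{g+j}$ does not depend on the loops.
\end{itemize}

\begin{theorem}\label{th:main}
Pointwise on $\M$,
\begin{equation}\label{eq:main}
\Omega=\kappa\,\Psi^r\wedge\frac{\theta^g}{g!},\qquad \kappa=\frac{(-1)^g\pi^r}{r!}\prod_{i=1}^N\gamma(1-a_i).
\end{equation}
Moreover, if $\psi$ is the Chern form of any metric on $L_0$ that is smooth over $\Mb$, then $\psi^r\wedge\theta^g$ is absolutely integrable and
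\begin{equation}\label{eq:number}
\int_\M\psi^r\wedge\frac{\theta^g}{g!}=P_g(a).
\end{equation}
\end{theorem}

For $g\geq1$ some $a_i$ exceeds $1$, and the integral of $\Omega$ diverges as $p_i\to p_0$. Formula \eqref{eq:main} attributes the divergence to the singularities of the area metric. Let $e^f$ be the ratio of the squared norms in the area metric and in a smooth metric, and define the transgression form
\begin{equation}\label{eq:Xi}
\Xi=-\frac{i\kappa}{2\pi}\,\bar\partial f\wedge\sum_{j=0}^{r-1}\Psi^j\wedge\psi^{r-1-j}\wedge\frac{\theta^g}{g!}.
\end{equation}
Then $\Omega-d\Xi=\kappa\,\psi^r\wedge\theta^g/g!$, and comparison with \eqref{eq:res} gives the following.

\begin{corollary}\label{cor:main}
For every smooth metric on $L_0$ the form $\Omega-d\Xi$ is absolutely integrable, and
$$\int_\M(\Omega-d\Xi)=\pi^r\Res_{W=r+1}A_g(a).$$
\end{corollary}

\begin{remark}
Theorem~\ref{th:main} involves no regularisation of the moduli integral and no adjustable constant. Corollary~\ref{cor:main} does use a prescription, namely that a Chern--Weil form is integrated by way of its class. We compare this with the usual prescription in Examples~\ref{ex:0} and~\ref{ex:1}. We do not prove that it agrees with the analytic continuation of the interacting Liouville integral from its domain of convergence. That would require control of the degenerations in which an unmarked handle splits off, where the exponents are integers and finite parts depend on the cutoff. In particular, the full duality is not proved here.
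\end{remark}

\begin{remark}
A tachyon of momentum zero is the cosmological operator, and $P_g(a,0)=P_g(a)$. Letting $s$ additional momenta tend to zero in \eqref{eq:number} gives $P_g$ on the hyperplane $W=2g-1+N+s$, for every integer $s\geq0$. These values determine the polynomial $P_g$. So the interpolation in $s$ used in \cite{DFK} recovers all of \eqref{eq:MPR}.
\end{remark}

The proof of Theorem~\ref{th:main} has three parts. Proposition~\ref{th:number} reduces \eqref{eq:number} to an integral over a double ramification cycle, which was evaluated by Costantini, Sauvaget and Schmitt \cite{CSS}. Proposition~\ref{th:det} expresses $\Omega$ through the determinant of a Hermitian form $Q$ on quadratic differentials, and is the source of the Gamma functions. Proposition~\ref{th:curv} shows that $\Psi$ is the inverse of $Q$ along the kernel of $\theta$.

Section~\ref{sec:sides} describes the two sides of the duality. Section~\ref{sec:betti} proves \eqref{eq:number} and Section~\ref{sec:decomp} proves \eqref{eq:main}. Section~\ref{sec:wall} applies the method to a background in which the Polyakov integrals converge, and then gives examples in low genus. We write $K$ for the canonical bundle, $D=p_1+\dots+p_N$ and $d^2z=\frac i2dz\wedge d\bar z$.

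\section{Matrix model amplitudes and the Polyakov measure}\label{sec:sides}

\subsection{The matrix model}\label{sec:mm}
Put $m=-i\mu$. To all orders in $1/\mu$, and up to a phase independent of the genus, the free fermion amplitude $\mathcal A(m)$ of \cite[(3.10)]{MPR} satisfies
$$\partial_m\mathcal A=\prod_{i=1}^N2\sinh\Big(\frac{a_i\partial_m}2\Big)\,\frac{\Gamma(m+\frac{1+W}2)}{\Gamma(m+\frac{1-W}2)}.$$
By Euler's beta integral the last ratio has the expansion $S(\partial_m)^{-W-1}m^W$. Hence
$$\mathcal A\sim\prod_ia_i\cdot\sum_gP_g(a)\,\partial_m^{2g-1+N}m^W.$$
Returning to $\mu$ and attaching the leg factor $\Gamma(-a)/\Gamma(a)$ to each particle gives \eqref{eq:MPR}.

For positive integers $a_i$, fix a permutation $\pi_a$ of cycle type $a$. Let $D_a(m)$ be the sum, over $W$-cycles $\sigma$, of $m$ raised to the number of cycles of $\sigma\pi_a$. This counts dessins d'enfants with one face. Stanley's formula for $D_a$ \cite{Sta} is equivalent to $\mathcal A(m)=W\int_{-1/2}^{1/2}D_a(m+x)\,dx$.

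\subsection{The Polyakov measure}\label{sec:pol}
The cotangent space of $\M$ is $E=H^0(K^2(D+p_0))$, of dimension $r+g$. It is paired with Beltrami differentials by
$$\phi(\nu)=-\frac1\pi\int_C\phi\,\nu\,d^2z,$$
so that a pole $dz^2/(z-p)$ measures the motion $dp$. For $\Phi=h\,ds_1\wedge\dots\wedge ds_l$ we write $|\Phi|^2=|h|^2\prod d^2s_j$.

Fix non-zero real numbers $c_1,\dots,c_N$ with sum zero. Let $\zeta\in H^0(K(D))$ be the light-cone differential \cite{GW}, which has residue $c_i$ at $p_i$ and imaginary periods. We work on the set where its zeros $x_1,\dots,x_r$ are simple and differ from $p_0$. This set is non-empty, since a multiple zero can be split without changing any period. Its complement is real analytic, so it is open and dense.

\begin{definition}\label{def:pol}
Let $\omega_1,\dots,\omega_g$ be a basis of $H^0(K)$ that is orthonormal for $\frac i2\int\omega\wedge\bar\omega'$. Choose $\phi_1,\dots,\phi_r\in E$ with $\phi_k(x_l)=0$ for $l\neq k$ and, in any local coordinate,
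$$|\phi_k(x_k)|^2=|\zeta'(x_k)|\,|\eta(x_k)|^2.$$
The \emph{Polyakov measure} is
$$\Omega=\prod_{i=1}^N|c_i|^{1-2a_i}\,|\Phi|^2,\qquad\Phi=\phi_1\wedge\dots\wedge\phi_r\wedge\zeta\omega_1\wedge\dots\wedge\zeta\omega_g.$$
\end{definition}

This is the measure given by Mumford's isomorphism, written in terms of $\zeta$; see Appendix~\ref{sec:app}. Theorem~\ref{th:main} shows again that it is independent of the $c_i$ and smooth on all of $\M$.

\section{The Betti form}\label{sec:betti}

\subsection{Variation of the monodromy}
For $\omega\in H^0(K)$ put $\nabla\omega=\eta\,d(\omega/\eta)\in E$. The map $\nabla$ is injective because $\eta$ is not single-valued.

Near a point of $\M$ we describe complex structures by smooth Beltrami differentials $\nu$ that vanish near the marked points and depend linearly on local holomorphic coordinates. Write $\eta=dw$ locally. The flat differential of the deformed curve is
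\begin{equation}\label{eq:deform}
\eta_\nu=e^{h}(dw+\nu\,d\bar w),\qquad h_{\bar w}-\nu h_w=\nu_w.
\end{equation}
Here $h$ is a smooth multivalued function on $C$ with imaginary periods and $h(p_0)=0$. The second equation says that $\eta_\nu$ is closed.

\begin{lemma}\label{th:theta}
We have $\theta=\frac i2\sum_j\nabla\omega_j\wedge\overline{\nabla\omega_j}$. The locally defined map $b=(b_1,\dots,b_{2g})$ is a submersion. Its fibres are complex submanifolds of dimension $r$ with conormal space $\nabla H^0(K)$.
\end{lemma}

\begin{proof}
Let $\dot h$ be the derivative of $h$ along a real tangent vector $\nu$, so that $\dot h_{\bar w}=\nu_w$. The form $d\dot h$ has imaginary periods, so it is cohomologous to $\sigma-\bar\sigma$ for some $\sigma\in H^0(K)$. For $\omega\in H^0(K)$, integration by parts gives
$$-\frac i2\int\omega\wedge\bar\sigma=\frac i2\int\omega\wedge d\dot h=\int\frac\omega\eta\,\nu_w\,d^2w=\pi\,\nabla\omega(\nu).$$
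The derivative of $b$ along $\nu$ is the class of $(\sigma-\bar\sigma)/2\pi i$. This proves the statements about $b$.

Next, $\theta(\nu,\nu')$ is the cup product of two such classes. Replacing $\nu$ by $i\nu$ replaces $\sigma$ by $-i\sigma$. So $\theta$ has type $(1,1)$ and
\[\theta(\nu,i\nu)=\frac{i}{2\pi^2}\int\sigma\wedge\bar\sigma=\sum_j|\nabla\omega_j(\nu)|^2.\qedhere\]
\end{proof}

The fibres of $b$ are the leaves of Veech's foliation \cite{Vee}. We need to control $b$ near the boundary. Below, definable means definable in the o-minimal structure $\br_{\mathrm{an,exp}}$ \cite{DM}.

\begin{lemma}\label{th:bounded}
Every point of $\Mb$ has a polydisc chart, with boundary divisor $\prod q_e=0$, in which $b$ has a bounded definable branch on each product of sectors in the $q_e$.
\end{lemma}

\begin{proof}
Choose a meromorphic section of the relative dualising sheaf whose divisor is a sum of sections avoiding the nodes. Dividing $\eta$ by it gives a multivalued function with unitary monodromy and a divisor $\sum m_jy_j$, where $m_j\in\br$.

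Choose a symplectic basis whose first $g$ cycles span a lattice containing the vanishing cycles $\delta_e$. Let $\omega$ be the vector of normalised differentials, $\tau$ the period matrix, and $J=\sum m_j\int_{p_0}^{y_j}\omega$. The bilinear relations give $J=b''-\tau b'$ for a branch $b=(b',b'')$. By the standard expansions in plumbing coordinates \cite[Chapter~III]{Fay},
$$\tau=\sum_e\frac{\log q_e}{2\pi i}\,n_en_e^T+\tau_0,\qquad J=\sum_e\frac{\log q_e}{2\pi i}\,l_en_e+J_0.$$
Here $n_e=\oint_{\delta_e}\omega\in\bz^g$, the $l_e$ are real constants, and $\tau_0,J_0$ are holomorphic. Also $\im\tau_0$ is positive definite on the orthogonal complement of the $n_e$. So $b$ is definable on each product of sectors in a smaller polydisc.

Put $t_e=-\frac1{2\pi}\log|q_e|-T$ with $T$ large, and shrink the polydisc so that $t_e\geq0$. Taking imaginary parts gives
$$\sum_et_e(n_e\cdot b'+l_e)\,n_e+Bb'=O(1),$$
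where $B=\im\tau_0+T\sum n_en_e^T$ is bounded and uniformly positive definite.

Suppose that $|b'|\to\infty$ and $b'/|b'|\to v$ along a sequence, and take the scalar product with $v$. The terms with $n_e\cdot v=0$ vanish, the other terms of the sum are eventually non-negative, and $v\cdot Bb'\to\infty$. This is a contradiction. So $b'$ is bounded, and therefore so is $b''=\re J+(\re\tau)b'$.
\end{proof}

\subsection{Characteristic numbers}
Suppose that $k$ is a positive integer with all $ka_i\in\bz$. Let $\M(a,k)\subset\M$ be the locus where $K(D+p_0)^k\cong\mathcal O(\sum ka_ip_i)$. Equivalently $\eta^k$ is single-valued, that is, $b\in k^{-1}\bz^{2g}$. This is a subvariety of dimension $r$. Theorem~1.1 of \cite{CSS}, together with the comparison with strata stated directly after it, gives
\begin{equation}\label{eq:CSS}
\int_{\Mb(a,k)}c_1(L_0)^r=[z^{2g}]\,\frac{\prod_iS(ka_iz)}{S(z)\,S(kz)^{2g+N}}.
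\end{equation}
Following Sauvaget \cite{Sau}, we let $k$ tend to infinity. The use of definability to count torsion values is taken from \cite{CDMZ}.

\begin{proposition}\label{th:number}
The form $\psi^r\wedge\theta^g$ is absolutely integrable, and \eqref{eq:number} holds.
\end{proposition}

\begin{proof}
Put $\Theta=\theta^g/g!=\pm db_1\wedge\dots\wedge db_{2g}$. By Lemma~\ref{th:theta} this is a closed positive form. On each product of sectors in Lemma~\ref{th:bounded}, the fibres of $b$ form a definable family of bounded sets of real dimension $2r$. Their volumes are uniformly bounded, by Crofton's formula and the uniform finiteness of definable families. Since $b$ is bounded, $\Theta$ has finite mass near the boundary.

By the Skoda--El Mir theorem \cite[III.2.3]{Dem}, the extension of $\Theta$ by zero is then a closed current on $\Mb$. Thus for a smooth closed $2r$-form $\beta$ on $\Mb$, the integral $\int\beta\wedge\Theta$ converges absolutely and depends only on the class of $\beta$.

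Assume first that $a$ is rational. Let $H$ be the Fubini--Study form of a projective embedding of the coarse space of $\Mb$. We claim that
\begin{equation}\label{eq:equi}
\int_\M H^r\wedge\Theta=\lim_{k\to\infty}k^{-2g}\int_{\Mb(a,k)}H^r,
\end{equation}
where $k$ runs over the integers with $ka\in\bz^N$. Curves with automorphisms occur in dimension at most $2g-1<r$, so they play no role in the following count.

Partition $\M$ into finitely many definable pieces, each with a bounded definable branch of $b$. For a general linear section $Z$ of codimension $r$, let $n_Z(y)$ be the number of isolated points of $Z\cap b^{-1}(y)$, summed over the pieces. This function on $\br^{2g}$ is definable, takes finitely many values and has bounded support. Hence it is Riemann integrable. Since $\Theta$ is non-negative on $Z$, the area formula gives $\int_{Z\cap\M}\Theta=\int n_Z(y)\,dy$.

Almost every $Z$ meets all of the countably many varieties $\Mb(a,k)$ transversally and inside $\M$. For such $Z$,
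$$k^{-2g}\int_{\Mb(a,k)}H^r=k^{-2g}\sum_{y\in k^{-1}\bz^{2g}}n_Z(y)\longrightarrow\int_{Z\cap\M}\Theta.$$
By Crofton's formula the average of the last integral over $Z$ is $\int H^r\wedge\Theta$. This proves \eqref{eq:equi}.

Now choose a power $L$ of $L_0$ that descends to the coarse space. Apply \eqref{eq:equi} to the classes $j[H]+c_1(L)$, which are very ample for large $j$. All terms are polynomials in $j$ of degree at most $r$, so \eqref{eq:equi} also holds with $\psi$ in place of $H$. By \eqref{eq:CSS},
$$\int_\M\psi^r\wedge\Theta=\lim_{k\to\infty}\,[z^{2g}]\,\frac{\prod_iS(a_iz)}{S(z/k)\,S(z)^{2g+N}}=P_g(a).$$

Finally, $db$ is an affine function of $a$, so $\Theta$ is a polynomial in $a$ whose coefficients are forms. By interpolation at finitely many rational points, both assertions extend to real $a$.
\end{proof}

\begin{remark}
The factor $1/S(z/k)$ that disappears in the limit is the one by which the matrix model amplitudes change when $X$ is compactified on a circle of radius $k$ \cite{KL}.
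\end{remark}

\section{Chern--Weil decomposition}\label{sec:decomp}

\subsection{Period determinants}
Fix $C$, $D$ and $\zeta$ as in Section~\ref{sec:pol}. Let $F$ be any line bundle of degree at least $2g-1$. Give it a flat Hermitian metric on $C\setminus D$ such that a local generator at $p_i$ has norm $|z|^{\alpha_i}$. Then $\sum\alpha_i=-\deg F$, and the metric is determined by $\alpha\in\br^N$ up to scale. Its Chern connection gives a map
$$\nabla:H^0(F)\to E_F=H^0(K\otimes F(D)).$$
Let $\omega_1,\dots,\omega_n$ be a basis of $H^0(F)$. Since $H^1(F)=0$, we can choose $\phi_k\in E_F$ with $\phi_k(x_l)=0$ for $l\neq k$ and $\|\phi_k(x_k)\|^2=|\zeta'(x_k)|$. The $\phi_k$ and the $\zeta\omega_j$ form a basis of $E_F$, and we again write $\Phi$ for their wedge product. Define
$$Q(\phi,\phi')=\mathrm{f.p.}\int_C\langle\phi,\phi'\rangle\,d^2z.$$
The finite part is the constant term in $\epsilon$ after discs of radius $\epsilon$ about the $p_i$ are removed. For $\alpha_i\notin\bz$ it agrees with analytic continuation in the local exponents.

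\begin{proposition}\label{th:det}
Suppose that no $\alpha_i$ is an integer. Then for all $\xi_1,\dots,\xi_r\in E_F$,
$$\det Q(\xi_k,\xi_l)=(-1)^n\pi^r\prod_{i=1}^N\gamma(\alpha_i)|c_i|^{1-2\alpha_i}\cdot\left|\frac{\xi_1\wedge\dots\wedge\xi_r\wedge\nabla\omega_1\wedge\dots\wedge\nabla\omega_n}{\Phi}\right|^2.$$
\end{proposition}

This is a Hermitian counterpart of the period determinant formulae of Varchenko \cite{Var} and of Saito and Terasoma \cite{ST}. We need the exact constant, so we give a direct proof. It uses the method, familiar in that subject, of combining contiguity with asymptotics.

\begin{proof}
Let $\rho=\re\int\zeta$, a single-valued harmonic function on $C\setminus D$. For $t\in\bc$ define $Q_t$ by inserting $e^{2t\rho}$ in the integral for $Q$. Put
$$\beta_i=\alpha_i+tc_i,\qquad\nabla_t=\nabla+t\zeta,\qquad\ell_t(\xi)=\frac{\xi_1\wedge\dots\wedge\xi_r\wedge\nabla_t\omega_1\wedge\dots\wedge\nabla_t\omega_n}{\Phi}.$$

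We may assume that $\nabla_t$ has non-trivial monodromy for every $t$. Indeed, trivial monodromy requires $\beta\in\bz^N$ and $F\cong\mathcal O(-\sum\beta_ip_i)$. For $g\geq1$ this excludes only countably many $F$. For $g=0$, where $N\geq3$, it excludes only countably many lines in the hyperplane of possible $\alpha$. Both sides of the proposition are continuous in $F$ and $\alpha$. Under this assumption $\nabla_t$ is injective, so $\ell_t\neq0$ for all $t$.

The form $Q_t$ is meromorphic in $t$. Near $p_i$ its integrand is $|z|^{2\beta_i-2}$ times a holomorphic and an antiholomorphic function. So the contribution of $p_i$ has only simple poles. They occur when $\beta_i$ is a non-positive integer, and their residues have rank at most one. By Stokes' theorem, $\nabla_tH^0(F)$ lies in the left kernel of $Q_t$ and $\nabla_{\bar t}H^0(F)$ lies in the right kernel. Hence there is a meromorphic function $\Delta$ with
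$$\det Q_t(\xi_k,\xi'_l)=\Delta(t)\,\ell_t(\xi)\,\overline{\ell_{\bar t}(\xi')}.$$
We must show that $G(0)=1$, where
$$G(t)=\frac{\Delta(t)\,e^{-2t\sum_k\rho(x_k)}}{(-1)^n\pi^r\prod_i\gamma(\beta_i)|c_i|^{1-2\beta_i}}.$$
This meromorphic function is defined for all real $\alpha$, integers included.

\emph{Contiguity.} Replace $F$ by $F(p_i)$, with the same metric on $C\setminus D$. Then $\beta_i$ decreases by one and there is one new section $\omega_{n+1}$. Modulo $E_F$,
$$\nabla_t\omega_{n+1}\equiv\frac{\beta_i-1}{c_i}\,\zeta\omega_{n+1}.$$
So $\Delta$ is multiplied by $c_i^2/(\beta_i-1)^2$. Since $\gamma(\beta-1)=-\gamma(\beta)/(\beta-1)^2$, the function $G$ is unchanged.

\emph{$G$ is entire.} Near a given $t$, use contiguity to make all $\re\beta_i\leq0$. The denominator of $G$ is then non-zero, and has a pole of order equal to the number of integers among the $\beta_i$. The pole of $\Delta$ has at most this order, because each of the residues above has rank at most one.

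\emph{Asymptotics.} Let $t=iy$ with $y\to\pm\infty$. Near $p_i$ choose a coordinate in which $\zeta=c_i\,dz/z$. The local contribution to $Q_{iy}$ is a Mellin transform of a smooth compactly supported function, so it decays faster than any power of $y$. Away from $D$ the critical points of $\rho$ are the saddles $x_k$. Stationary phase gives
$$Q_{iy}(\phi_k,\phi_l)=\frac{\pi}{|y|}\Big(\delta_{kl}\,e^{2iy\rho(x_k)}+O(|y|^{-1})\Big).$$
Since $\ell_t(\phi)\sim t^n$, we get
$$\Delta(iy)\sim(-1)^n\pi^r|y|^{-r-2n}e^{2iy\sum\rho(x_k)}.$$
Stirling's formula gives $\gamma(\alpha+iy)\sim|y|^{2\alpha-1+2iy}e^{-2iy}$. We also have $\sum c_i=0$ and $\sum(2\alpha_i-1)=-r-2n$. Therefore $G(iy)\to1$.

\emph{Growth.} For real $s$, the function $t\mapsto G(s+t)$ is the function $G$ attached to the metric multiplied by $e^{2s\rho}$. By contiguity it is also the function attached to a bundle of degree $2g-1$ whose exponents lie in a bounded set independent of $s$. Up to scale, such metrised bundles lie in a compact family.

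On this family and for $|y|\geq1$, the entries of $Q_{iy}$ and the functions $1/\gamma(\beta_i)$ are uniformly bounded by a power of $|y|$, and $\ell_{iy}$ is uniformly bounded away from zero. Hence there are constants $M_1,M_2$ with
$$|G(s+iy)|\leq M_1|y|^{M_2}\qquad\text{for all }s\in\br,\ |y|\geq1.$$
For small $\delta>0$ there are arbitrarily large $s$ of either sign for which every $\alpha_i+sc_i$ is at distance at least $\delta$ from $\bz$. The same compactness bounds $G(s+iy)$ uniformly for these $s$ and $|y|\leq1$. By the maximum principle $G$ is bounded on the strip $|y|\leq1$. Thus $G$ is a polynomial that is bounded on $\br$. It is therefore constant, and equal to $1$.
\end{proof}

\subsection{Curvature of the area metric}
Now take $F=K(p_0)$ with the metric $\|\omega\|=|\omega/\eta|$, which is smooth at $p_0$. Then $\alpha_i=1-a_i$, $H^0(F)=H^0(K)$ and $E_F=E$. The map $\nabla$ is that of Section~\ref{sec:betti}, and
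$$Q(\phi,\phi')=\mathrm{f.p.}\,\frac i2\int_C\frac\phi\eta\wedge\overline{\Big(\frac{\phi'}\eta\Big)}.$$
By Proposition~\ref{th:det}, $Q$ is non-degenerate on $E/\nabla H^0(K)$, which is the cotangent space of the leaf. Choose $\xi_1,\dots,\xi_r\in E$ with $Q(\xi_k,\xi_l)=\varepsilon_k\delta_{kl}$ and $\varepsilon_k=\pm1$.

\begin{proposition}\label{th:curv}
The restriction of $\Psi$ to a leaf is $\frac i2\sum_k\varepsilon_k\,\xi_k\wedge\bar\xi_k$.
\end{proposition}

\begin{proof}
Take a holomorphic disc in the leaf, with parameter $s$ and tangent vector $\nu$ at $s=0$. The monodromy is constant along it, so the function $h$ in \eqref{eq:deform} is single-valued. Differentiating \eqref{eq:deform} shows that $\partial h/\partial\bar s$ is holomorphic on the deformed curve. It vanishes at $p_0$, so it is zero. Thus the flat differential depends holomorphically on $s$, and at $s=0$
\begin{equation}\label{eq:hess}
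\frac{\partial^2u}{\partial s\,\partial\bar s}=\frac i2\int_C\dot\eta\wedge\overline{\dot\eta},\qquad\dot\eta=\dot h\,dw+\nu\,d\bar w.
\end{equation}
The form $\dot\eta$ is closed and is regular at $p_0$. Near $p_i$ it is $z^{a_i-1}dz$ times a holomorphic function.

Let $\mathcal L$ be the unitary local system on $C\setminus D$ in which $\bar\eta$ and $1/\eta$ take values. Its first cohomology has dimension $r$, by the Euler characteristic. Suppose that $\phi\in E$ and $\phi/\eta=d\chi$. Then $\chi\eta$ is a meromorphic differential with at most one simple pole, so it is holomorphic and $\phi=\nabla(\chi\eta)$. It follows that $\phi\mapsto\phi/\eta$ induces an isomorphism
$$E/\nabla H^0(K)\cong H^1(C\setminus D,\mathcal L).$$

We may therefore write $\overline{\dot\eta}=\phi_\nu/\eta+d\chi$ with $\phi_\nu\in E$. Near $p_i$ we have $\chi=z^{1-a_i}\chi_1+\overline{z^{a_i}\chi_2}$ with $\chi_1,\chi_2$ holomorphic, because $\mathcal L$ has no flat section there. The integrals of $\chi\dot\eta$ and $\chi\,\overline{\phi/\eta}$ over $|z|=\epsilon$ are series in $\epsilon^{2a_i+2j}$ and $\epsilon^{2-2a_i+2j}$ respectively, where $j\geq0$. They have no constant term since $a_i\notin\bz$. So Stokes' theorem gives
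\begin{equation}\label{eq:stokes}
Q(\phi,\phi_\nu)=\frac i2\int\frac\phi\eta\wedge\dot\eta=-\pi\phi(\nu),\qquad\frac i2\int\dot\eta\wedge\overline{\dot\eta}=-Q(\phi_\nu,\phi_\nu).
\end{equation}
Hence \eqref{eq:hess} equals
$$-\sum_k\varepsilon_k|Q(\xi_k,\phi_\nu)|^2=-\pi^2\sum_k\varepsilon_k|\xi_k(\nu)|^2.$$
The proposition follows from $\Psi=-\frac i{2\pi^2}\partial\bar\partial u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By Lemma~\ref{th:theta}, the product $\Psi^r\wedge\theta^g$ depends only on the restriction of $\Psi$ to the leaves. Proposition~\ref{th:curv} gives
$$\frac{\Psi^r}{r!}\wedge\frac{\theta^g}{g!}=\prod_k\varepsilon_k\cdot|\xi_1\wedge\dots\wedge\xi_r\wedge\nabla\omega_1\wedge\dots\wedge\nabla\omega_g|^2.$$
Proposition~\ref{th:det}, with $n=g$ and $\alpha_i=1-a_i$, gives
$$\prod_k\varepsilon_k\cdot\Omega=(-1)^g\pi^r\prod_i\gamma(1-a_i)\cdot|\xi_1\wedge\dots\wedge\xi_r\wedge\nabla\omega_1\wedge\dots\wedge\nabla\omega_g|^2.$$
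Together these prove \eqref{eq:main}. The second assertion is Proposition~\ref{th:number}.
\end{proof}

That the area is a Hermitian form in the periods goes back to Thurston \cite{Thu} and Veech \cite{Vee}. On the worldsheet, $u$ corresponds to the tachyon of momentum one and $Q$ to a generator of Witten's ground ring \cite{Wit}. Tautological expressions for ground ring insertions in the complex Liouville string are proposed in \cite{Art}.

\section{Null Liouville wall and examples}\label{sec:wall}

\subsection{Convergent amplitudes}
Remove the point $p_0$, and let $a_1,\dots,a_N$ be positive non-integers with sum $r$. Now $\eta$ has divisor $\sum(a_i-1)p_i$ and finite area, and is defined up to scale. The area is the integral of an exponential of a null field. Adding it to the action, in place of the usual Liouville potential, and integrating over the scale of $\eta$ produces a factor $\Gamma(r)\Area^{-r}$.

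Put $F=K(p_1)$, with the metric $|\omega/\eta|$. For $\phi\in E_F$ let $\lambda(\phi)$ be the coefficient of $dz^2/z^2$ at $p_1$. The kernel of $\lambda$ is the cotangent space of $\M_{g,N}$. The Polyakov measure of this background is
$$\Omega^{\mathrm{wall}}=\frac{\Gamma(r)}{\Area^r}\,|c_1|^{-2}\prod_{i=1}^N|c_i|^{1-2a_i}\,|\iota_\lambda\Phi|^2,$$
where $\iota_\lambda$ denotes contraction. On each leaf let $\Upsilon=-\frac i{2\pi}\partial\bar\partial\log\Area$, computed with a holomorphically varying $\eta$.

\begin{theorem}\label{th:wall}
Pointwise on $\M_{g,N}$,
$$\Omega^{\mathrm{wall}}=\frac{(-1)^g}\pi\prod_{i=1}^N\gamma(1-a_i)\cdot\Upsilon^{r-1}\wedge\frac{\theta^g}{g!}.$$
\end{theorem}

\begin{proof}
Lemma~\ref{th:theta} holds with the same proof, and so does the isomorphism $E_F/\nabla H^0(K)\cong H^1(C\setminus D,\mathcal L)$. For $\sigma\in\{\eta,\dot\eta\}$, let $\phi_\sigma\in E_F$ represent $\bar\sigma$. The double pole at $p_1$ now contributes a residue to Stokes' theorem, and \eqref{eq:stokes} becomes
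$$Q(\phi,\phi_\sigma)=\frac i2\int\frac\phi\eta\wedge\sigma+\frac{\pi}{a_1}\,\lambda(\phi)\,\frac\sigma\eta(p_1),\qquad\frac i2\int\sigma'\wedge\bar\sigma=-Q(\phi_\sigma,\phi_{\sigma'}).$$
In particular $Q(\phi,\phi_\eta)=\pi\lambda(\phi)/a_1$ and $Q(\phi_\eta,\phi_\eta)=-\Area$. So $\xi_1=\phi_\eta/\lambda(\phi_\eta)$ is orthogonal to $\ker\lambda$, and
$$Q(\xi_1,\xi_1)=-\frac{\pi^2}{a_1^2\,\Area}.$$

Choose $\xi_2,\dots,\xi_r\in\ker\lambda$ with $Q(\xi_k,\xi_l)=\varepsilon_k\delta_{kl}$. Apply Proposition~\ref{th:det} with $\alpha_1=-a_1$ and $\alpha_i=1-a_i$ for $i>1$. Using $\gamma(-a_1)=-\gamma(1-a_1)/a_1^2$, we find
$$\prod_{k\geq2}\varepsilon_k\cdot\Omega^{\mathrm{wall}}=\frac{(-1)^g\,\Gamma(r)\,\pi^{r-2}}{\Area^{r-1}}\prod_i\gamma(1-a_i)\cdot|\xi_2\wedge\dots\wedge\xi_r\wedge\nabla\omega_1\wedge\dots\wedge\nabla\omega_g|^2.$$

Along a disc in a leaf, rescale $\eta$ holomorphically so that $\int\dot\eta\wedge\bar\eta=0$ at the centre. Then $\phi_{\dot\eta}\in\ker\lambda$. As in Proposition~\ref{th:curv}, we obtain
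$$\Upsilon=\frac{\pi}{\Area}\cdot\frac i2\sum_{k\geq2}\varepsilon_k\,\xi_k\wedge\bar\xi_k.$$
The last two formulae and Lemma~\ref{th:theta} give the theorem.
\end{proof}

The form $\Upsilon^{r-1}\wedge\theta^g/g!$ is a constant multiple of Veech's measure on the moduli space of flat surfaces \cite[Section~1.3]{Sau}. Sauvaget proved that its integral is finite \cite[Corollary~0.4]{Sau}. For rational $a$ the integral is, up to sign, the value $\mathcal V(a)$ of a piecewise polynomial given by an explicit recursion \cite[Theorem~0.2]{Sau}. So these Polyakov integrals can be evaluated without any subtraction.

\begin{corollary}
The integral of $\Omega^{\mathrm{wall}}$ over $\M_{g,N}$ converges. For rational $a$ it equals $\pi^{-1}\big|\mathcal V(a)\prod_i\gamma(1-a_i)\big|$.
\end{corollary}

\subsection{Low genus}
We return to the setting of Theorem~\ref{th:main}.

\begin{example}\label{ex:0}
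In genus zero put $(p_0,p_1,p_2)=(\infty,0,1)$. Then
$$\Omega=\prod_{1\leq i<j}|p_i-p_j|^{2(a_i+a_j-2)}\prod_{i\geq3}d^2p_i.$$
Corollary~\ref{cor:main} gives $\pi^{N-2}\prod_i\gamma(1-a_i)/(N-2)!$. When all $a_i<1$ the integral of $\Omega$ converges, and this is the value found in \cite{DFK}.
\end{example}

\begin{example}\label{ex:1}
In genus one let $C=\bc/(\bz+\tau\bz)$, $p_0=0$ and
$$e(z)=\left|\frac{\vartheta_1(z)}{\vartheta_1'(0)}\right|^2\exp\Big(-\frac{2\pi(\im z)^2}{\im\tau}\Big).$$
The Frobenius--Stickelberger determinant turns Definition~\ref{def:pol} into the Koba--Nielsen form
$$\Omega=\frac{d^2\tau}{4\pi^2\im\tau}\prod_{1\leq i<j}e(p_i-p_j)^{a_i+a_j-2}\prod_{i=1}^Ne(p_i)^{-1-N(a_i-1)}\,d^2p_i.$$
For $N=2$, Corollary~\ref{cor:main} gives
$$-\frac{\pi^2}{48}\,\gamma(1-a_1)\gamma(1-a_2)\,(a_1^2+a_2^2-4).$$
At $a=(2+\epsilon,1-\epsilon)$ this has leading term $-\pi^2/(48\epsilon^2)$.

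We can check this term by the usual analytic continuation in the momenta. The integral over $p_2$ has polar part $\frac{\pi}{2\epsilon}e(p_1)$. The angular average of $e(z)^{-2}$ is $|z|^{-4}+2\pi|z|^{-2}/\im\tau+O(1)$, so the integral of $e(p_1)^{-2-2\epsilon}$ has polar part $-\pi^2/(\epsilon\im\tau)$. The orbifold $\M_{1,1}$ has hyperbolic area $\pi/6$. The double pole therefore integrates to
$$-\frac{\pi^3}{2\epsilon^2}\cdot\frac1{4\pi^2}\cdot\frac\pi6=-\frac{\pi^2}{48\epsilon^2}.$$
\end{example}

\begin{example}
In genus two, put $s_j=\sum a_i^j-W-1$. Then $P_2=(5s_2^2-2s_4)/5760$. For $a=(\frac52,\frac52)$ this gives
$$\int_{\M_{2,3}}(\Omega-d\Xi)=\frac{67\pi^4}{43740}.$$
\end{example}

\appendix
\section{Mumford's isomorphism}\label{sec:app}

This appendix explains why Definition~\ref{def:pol} is the worldsheet measure. The proofs above do not use it.

The two null fields $\varphi\pm iX$ couple to the curvature and to the vertex operators through the real divisor classes
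$$A=K+D+p_0-\sum a_ip_i,\qquad B=K+D+p_0-Wp_0.$$
Both have degree zero at resonance. Mumford's isomorphism, in the form given by Deligne \cite{Del}, is
$$\det E\cong\det H^0(K)\otimes\langle B,A\rangle.$$
The right side has a canonical norm, built from the $L^2$ norm on $H^0(K)$ and the flat metrics on $A$ and $B$. The correlator of the two bosons and the ghosts is $|\Phi|^2/\|\Phi\|^2$ for any generator $\Phi$ of $\det E$, up to the normalisation of the string coupling \cite{BK,Del}.

To compute this norm, use Deligne's isomorphism
$$\det R\Gamma(F\otimes M)^{2}\otimes\det R\Gamma(F)^{-2}\cong\langle M,\,M\otimes F^2\otimes K^{-1}\rangle$$
with $F=K(p_0)$ and $M=K(D)$. The section $\zeta$ of $M$ identifies the right side with a tensor product of fibres at the $x_k$. Under this identification,
$$\Phi^2\otimes(\omega_1\wedge\dots\wedge\omega_g)^{-2}\longmapsto\pm\bigotimes_k\frac{\phi_k(x_k)^2}{\zeta'(x_k)}.$$
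In additive notation,
$$M=B+(W-1)p_0,\qquad M+2F-K=2A+\sum(2a_i-1)p_i.$$
So this pairing differs from $\langle B,A\rangle^2$ by powers of $A|_{p_0}$ and of the $M|_{p_i}$, all of which are trivialised by residues. The flat metric on $A$ is $|\cdot/\eta|$, and the trivialisation at $p_0$ is an isometry because $\eta$ has residue of modulus one. Hence
$$\|\Phi\|^2=\prod_k\frac{|\phi_k(x_k)|^2}{|\zeta'(x_k)|\,|\eta(x_k)|^2}\prod_i|c_i|^{2a_i-1}=\prod_i|c_i|^{2a_i-1},$$
which is Definition~\ref{def:pol}.

For $\Omega^{\mathrm{wall}}$ one takes $F=K$ in Deligne's isomorphism. The contraction with $\lambda/c_1$, which is the functional $\phi\mapsto\Res_{p_1}\phi/\zeta$, accounts for $H^1(K)$.

\end{document}
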